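\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Optimal rates in the fractal to Euclidean crossover\\ for Brownian motions on the $l$-level Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon, Hambly and Kumagai proved that Brownian motion on the $d$-dimensional $l$-level Sierpinski gasket, suitably slowed down, converges as $l\to\infty$ to reflected Brownian motion on a simplex. We determine the exact order of the error, in every dimension and for every time horizon $T\geq1$. The two processes can be coupled so that their uniform distance on $[0,T]$ is of order $\min\{1,l^{-1}\log(lT)\}$, with exponential tails, and no coupling does better. We also show that the error in the local limit theorem has exact order $l^{-1}$, and we identify the leading constant in the time scaling. The main tool is a Koml\'os--Major--Tusn\'ady approximation for multidimensional continuous martingales, which requires only a bound on the fluctuations of the quadratic variation.
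\end{abstract}

\section{Introduction}

The $l$-level Sierpinski gaskets fill out a Euclidean simplex as $l$ grows, although each of them carries a sub-diffusive Brownian motion. They have therefore served as a test case for the passage from fractal to Euclidean heat flow. This passage was first examined through the walk and spectral dimensions, by physicists \cite{Dhar,MSS} and then rigorously by Hambly and Kumagai \cite{HK}. More recently, Croydon, Hambly and Kumagai \cite{CHK} showed that the processes themselves, and their transition densities, have Euclidean limits. Their limit theorems concern bounded time intervals and give no rate of convergence. The purpose of this article is to find how accurate the Euclidean approximation is, and for how long it remains valid.

We first fix notation, leaving the details to Section \ref{s:prelim}. Let $d\geq2$, and let $\Delta\subseteq\R^d$ be a regular simplex with unit sides and a vertex at $0$. Write $\SG(l)\subseteq\Delta$ for the $l$-level gasket and $X^l$ for its Brownian motion, normalised so that the mean commute time between two vertices of $\Delta$ is one. Write $X^\Delta$ for standard Brownian motion in $\Delta$ with normal reflection. The transition densities of these processes with respect to their invariant probability measures are denoted by $p^l_t$ and $p^\Delta_t$. Finally, set $\tau^l:=\frac12l^{2-d_w(l)}$, where $d_w(l)$ is the walk dimension of $\SG(l)$. The results that we sharpen are as follows.

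\begin{theorem}[{\cite[Theorems 1.2, 1.3 and 1.5]{CHK}}]\label{t:chk}
As $l\to\infty$, the process $(X^l_{\tau^lt})_{t\geq0}$ started from $0$ converges in law to $X^\Delta$, and $p^l_{\tau^lt}(x,y)-p^\Delta_t(x,y)\to0$ uniformly over $x,y\in\SG(l)$ and $t$ in compact subsets of $(0,\infty)$. Moreover, $\tau^l\asymp1/\log l$ if $d=2$, and $\tau^l\asymp l^{2-d}$ if $d\geq3$.
\end{theorem}

Our main result replaces the convergence in law by a pathwise approximation with matching upper and lower bounds. Given a coupling of $X^l$ and $X^\Delta$, put
\[D_l(T):=\sup_{0\leq t\leq T}\left|X^l_{\tau^lt}-X^\Delta_t\right|.\]

\begin{theorem}\label{t:main}
There are constants $c,C\in(0,\infty)$ and a sequence $\varepsilon_l\to0$, depending only on $d$, such that the following hold whenever $l\geq2$ and both processes start from the same point of $\SG(l)$.
\begin{enumerate}
\item[(a)] There is a coupling under which
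\[\PP\left(D_l(T)>C\,\frac{\log(lT)+u}{l}\right)\leq e^{-u},\qquad\forall T\geq1,\ u\geq0.\]
\item[(b)] Under every coupling,
\[\PP\left(D_l(T)\geq c\min\left\{1,\frac{\log(lT)}{l}\right\}\right)\geq1-\varepsilon_l,\qquad\forall T\geq1.\]
\end{enumerate}
\end{theorem}

Thus, for large $l$, the Prokhorov and $1$-Wasserstein distances between the two laws on $C([0,T],\Delta)$ are both of order $\min\{1,l^{-1}\log(lT)\}$, uniformly in $T\geq1$. In particular, the Euclidean approximation is valid on $[0,T_l]$ if and only if $\log T_l=o(l)$.

To compare this with existing strong approximations, take the side of a first-level cell as the unit of length. The process then makes about $n=l^2T$ steps, and the error in (a) is $O(\log n)$. This is the rate obtained for independent sums by Koml\'os, Major and Tusn\'ady \cite{KMT}, whose theorem was carried to higher dimensions in \cite{Ein,Zai}. There are versions for regenerative processes and geometrically ergodic chains \cite{BS,MR}, and for weakly dependent stationary sequences \cite{BLW,Sharp}. In our setting, however, the covariance of a step changes on the boundary of the simplex, and visits to the boundary are correlated over $l^2$ steps. At $T=1$ the accumulated covariance fluctuates by order $n^{1/2}$. Treating this as an error in the clock costs $n^{1/4}$ in space, which would mean $l^{-1/2}$ in Theorem \ref{t:main}. The same loss is familiar from the Skorokhod embedding of martingales \cite{Str} and from strong approximations of queueing networks \cite{CY}. We avoid it by proving a general result, Theorem \ref{t:mart}: a continuous martingale whose quadratic variation deviates from $t\Id$ no more than a random walk would can be coupled with a Brownian motion at logarithmic distance.

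Our second result makes the time scale explicit. It answers the question raised in \cite[Remarks 1.4(a) and 3.3]{CHK}. Let $\gamma_d$ be the probability that simple random walk on the lattice cone $\Lambda_\infty$ of Subsection \ref{ss:walk}, started at the apex, never returns there.

\begin{theorem}\label{t:tau}
If $d=2$, then $1/\tau^l=\frac{3\sqrt3}{\pi}\log l+O(1)$. If $d\geq3$, then
\[\lim_{l\to\infty}l^{d-2}\tau^l=\frac{d\cdot d!}{2(d+1)}\,\gamma_d\in(0,\infty).\]
\end{theorem}

For the transition densities, the logarithm of Theorem \ref{t:main} disappears.

\begin{theorem}\label{t:llt}
For every non-empty compact interval $I\subseteq(0,\infty)$, there are $c,C\in(0,\infty)$ such that, for all large $l$,
\[\frac cl\leq\sup_{t\in I}\sup_{x,y\in\SG(l)}\left|p^l_{\tau^lt}(x,y)-p^\Delta_t(x,y)\right|\leq\frac Cl.\]
\end{theorem}

\begin{remark}
Both lower bounds come from the fact that $X^l$ mixes inside a cell long before it crosses the cell. For the paths, this makes a long run of quick crossings more likely than it could be for a Gaussian process. For the densities, it makes $p^l_{\tau^lt}(\cdot,y)$ nearly constant on most of each cell, whereas $p^\Delta_t(\cdot,y)$ is nearly affine there.
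\end{remark}

Section \ref{s:prelim} collects the facts that we take from the literature. Section \ref{s:mart}, which can be read on its own, proves the martingale approximation. Theorems \ref{t:main} and \ref{t:tau} are proved in Section \ref{s:main}, and Theorem \ref{t:llt} in Section \ref{s:llt}. Section \ref{s:other} gives an application to discrete-time martingales. The letters $c,C$ denote positive constants that never depend on $l$ or on the starting point. For a matrix, $|\cdot|$ is the operator norm, and we write $v^{\otimes2}:=vv^T$ and $\osc(F;J):=\sup_{s,t\in J}|F_s-F_t|$.

\section{Preliminaries}\label{s:prelim}

\subsection{The gaskets and their Brownian motions}

Let $V_0=\{v_0=0,v_1,\dots,v_d\}$ be the vertex set of $\Delta$. Consider the $N_l:=\binom{l+d-1}{d}$ maps $\psi_j(x):=l^{-1}(x+\sum_ij_iv_i)$, where $j\in\mathbb{Z}_+^{d+1}$ and $\sum_ij_i=l-1$. Their attractor is $\SG(l)$, and the sets $\psi_j(\SG(l))$ are called cells. Let $\mu^l$ be the self-similar probability measure with equal weights. The diffusion $X^l$ is associated with the fully symmetric self-similar resistance form $\mathcal{E}^l$, viewed as a strongly local Dirichlet form on $L^2(\mu^l)$; see \cite{Kig} and \cite[Section 2]{CHK}. All points have positive capacity, the resistance between distinct points of $V_0$ is one, and there is a constant $\rho_l>1$ for which
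\begin{equation}\label{e:ss}
\mathcal{E}^l(f,f)=\rho_l\sum_j\mathcal{E}^l(f\circ\psi_j,f\circ\psi_j),\qquad\tau^l=\frac{l^2}{2\rho_lN_l}.
\end{equation}
Let $\sigma$ be the hitting time of $V_0\setminus\{0\}$ by $X^l$. By \cite[Lemma 3.5 and (3.6)]{CHK} and the commute time identity,
\begin{equation}\label{e:sigma}
\EE_0\sigma=\frac1{2d},\qquad\sup_{x\in\SG(l)}\EE_x\sigma\leq C.
\end{equation}

\subsection{The embedded random walk}\label{ss:walk}

We mostly work with the magnified processes
\[Z_t:=lX^l_{\tau^lt/l^2},\qquad Z^\Delta_t:=lX^\Delta_{t/l^2}.\]
Cells now have unit side, and their corners form the set $\Lambda_l$ of points $y=\sum_iy_iv_i$ with $y_i\in\mathbb{Z}_+$ and $\sum_iy_i=l$. Two points of $\Lambda_l$ are neighbours if they lie in a common cell. The cone $\Lambda_\infty$ is the increasing union of these graphs.

Let $T_0$ be the hitting time of $\Lambda_l$ by $Z$, let $T_i$ be the first time after $T_{i-1}$ at which $Z$ is in $\Lambda_l\setminus\{Z_{T_{i-1}}\}$, and set $Y_i:=Z_{T_i}$. Then $Y$ is simple random walk on $\Lambda_l$. The durations $\eta_i:=T_i-T_{i-1}$, $i\geq1$, are independent of each other and of $(T_0,Y)$, and are distributed as $2\sigma$ under $\PP_0$. Indeed, folding the cells that contain a given vertex onto one of them identifies the law of $\eta_i$, and the symmetries of the union of these cells act transitively on its exit points. By \eqref{e:sigma} and scaling, $\EE\eta_i=1/d$ and $\EE_zT_0\leq C$.

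The cone $\Lambda_\infty$ has volume growth of order $r^d$ and satisfies the Poincar\'e inequality on balls \cite[proof of Proposition 3.1]{CHK}. The graph $\Lambda_l$ is covered by the balls of radius $l/\sqrt2$ about its corners. These are copies of balls in $\Lambda_\infty$, and for large $l$ they have a fixed proportion of their vertices in common. So the graphs $\Lambda_l$ have the same two properties up to scale $l$, uniformly in $l$. Writing $\mathcal{D}$ for the graph energy with unit conductances, we obtain
\begin{equation}\label{e:pi}
\sum_{y\in\Lambda_l}f(y)^2\leq Cl^2\mathcal{D}(f,f)\qquad\text{whenever }\sum_{y\in\Lambda_l}f(y)=0.
\end{equation}
By \cite{Del}, it also follows that $\Lambda_\infty$ is transient for $d\geq3$, and that for each fixed $C_0$,
\begin{equation}\label{e:gauss}
\PP_y(Y_n=z)\leq Cn^{-d/2}e^{-c|y-z|^2/n},\qquad\forall y,z\in\Lambda_l,\ 1\leq n\leq C_0l^2.
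\end{equation}

We will need an exact relation between the first two moments of a step,
\[b(y):=\EE_y(Y_1-y),\qquad a(y):=\EE_y\left((Y_1-y)^{\otimes2}\right).\]
Let $w_i$ be the vector from the barycentre of $\Delta$ to $v_i$. It is an inward normal to the face $F_i$ opposite $v_i$, and we have $\sum_iw_i=0$ and $\sum_iw_i^{\otimes2}=\frac12\Id$.

\begin{lemma}\label{l:step}
The vector $b(y)$ is a positive multiple of $\sum_{i:y_i=0}w_i$. Moreover, there is a linear map $\kappa$ from $\R^d$ to the symmetric matrices, depending only on $d$, such that $a(y)=d^{-1}\Id+\kappa(b(y))$ for all $y\in\Lambda_l$.
\end{lemma}
\begin{proof}
Put $J:=\{i:y_i>0\}$. The $d|J|$ neighbours of $y$ are the points $y+w_j-w_i$ with $i\in J$ and $j\neq i$. Summing over them gives
\[b(y)=-\frac{d+1}{d|J|}\sum_{i\in J}w_i,\qquad a(y)-\frac{\Id}{d}=-\frac{d+1}{d|J|}\sum_{i\in J}\left(\frac{\Id}{2(d+1)}-w_i^{\otimes2}\right).\]
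The first claim follows from $\sum_iw_i=0$. This is the only linear relation among the $w_i$, and the $d+1$ matrices in brackets also sum to zero. We may therefore define $\kappa(w_i)$ to be the $i$th of these matrices.
\end{proof}

\subsection{Reflected Brownian motion}

Given a continuous path $f$ with $f_0\in l\Delta$, there is a unique path $\Gamma f=f+k$ in $l\Delta$ such that $k$ is continuous, has locally finite variation, starts at $0$, and has $dk_t$ in the cone generated by the inward normals of the faces containing $(\Gamma f)_t$. If $B$ is a standard Brownian motion, then $\Gamma(z+B)$ has the law of $Z^\Delta$ started at $z$ \cite{Tan}. For normal reflection in a convex polyhedron, the map $\Gamma$ is Lipschitz \cite[Section 2]{DI}:
\begin{equation}\label{e:lip}
\sup_{t\leq n}|(\Gamma f)_t-(\Gamma f')_t|\leq C\sup_{t\leq n}|f_t-f'_t|.
\end{equation}
By scaling in time and space, $C$ depends on neither $n$ nor $l$. Comparison with a stopped path shows that, for every interval $J$,
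\begin{equation}\label{e:osc}
\osc(\Gamma f;J)\leq C\osc(f;J).
\end{equation}

\section{Strong approximation of continuous martingales}\label{s:mart}

In this section $d\geq1$, and $M$ is a continuous $\R^d$-valued local martingale in a filtration $(\mathcal{F}_t)$, with $M_0=0$. We set $\Psi_t:=\langle M\rangle_t-t\Id$ for $t\geq0$, and $\Psi_t:=0$ for $t<0$.

\begin{theorem}\label{t:mart}
Suppose there is a constant $K\geq1$ such that, for all $s,x\geq0$ and $r\geq1$,
\begin{equation}\label{e:H}
\PP\left(\osc(\Psi;[s,s+r])>x\mid\mathcal{F}_s\right)\leq K\exp\left(-\frac{x^2}{K(r+x)}\right).
\end{equation}
Then $M$ can be coupled with a standard Brownian motion $B$ so that, with $C=C(d,K)$,
\[\PP\left(\sup_{t\leq n}|M_t-B_t|>C(\log n+u)\right)\leq e^{-u},\qquad\forall n\geq2,\ u\geq0.\]
\end{theorem}

We will construct the Wiener integrals $\int f\cdot dB$ directly. To each deterministic $f$ we attach an adapted integrand $G^f$, linear in $f$, such that $\int G^f\cdot dM$ has total quadratic variation at most $\|f\|^2:=\int_0^\infty|f|^2ds$. Independent noise then makes up the deficit. Completing a martingale to a Gaussian variable in this way is a known device in martingale central limit theory; see \cite{EMZ} for related uses. The point here is that $G^f_s$ may use the future of $f$, though not that of $M$. This lets us spread each fluctuation of $\Psi$ over later times, on all dyadic scales. The cost is measured by the square function
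\[S_m(t)^2:=\sum_{k\geq0}\frac{\osc(\Psi;[t-2^km,t])^2}{2^km^2},\qquad m\geq1.\]

The first lemma is a pathwise statement. Fix an integer $N\geq1$, and let $\mathcal{H}$ be the finite-dimensional Hilbert space of functions $f:[0,\infty)\to\R^d$ that are constant on each interval $[j-1,j)$ and vanish outside $[0,2^N)$. Write $Q(G):=\int_0^\infty G_s^T\,d\langle M\rangle_s\,G_s$.

\begin{lemma}\label{l:key}
Suppose $S_1(t)\leq1/20$ for all $t$. There is a linear map $f\mapsto G^f$ from $\mathcal{H}$ to the continuous $\R^d$-valued functions on $[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $G^f_s$ is a measurable function of $(\Psi_r)_{r\leq s}$;
\item[(ii)] $Q(G^f)\leq\|f\|^2$ for every $f\in\mathcal{H}$;
\item[(iii)] if $f=v\one_{[0,t)}$, where $|v|=1$ and $t\in\{1,\dots,2^N\}$, then
\[Q(G^f-f)+\|f\|^2-Q(G^f)\leq C,\]
where $C$ depends only on $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
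\emph{Step 1: delayed approximations of $\Psi$.} When discussing level $k\geq0$, we write $h:=2^k$ and call $[(j-1)h,jh)$, $j\geq1$, the $j$th $k$-block. A subscript $j$ then denotes the value of a function on this block. Let $\Psi^k$ be continuous and affine on each $k$-block, with $\Psi^k(jh):=\Psi_{(j-2)h}$ for $j\geq0$. Define the symmetric matrices
\[\Sigma^k:=\Id+\frac{d\Psi^k}{ds},\qquad D^k_j:=h^{-1}\left(\Psi^k-\Psi^{k+1}\right)(jh),\]
and put $\|g\|_k^2:=\int_0^\infty g^T\Sigma^kg\,ds$. Then $D^k_0=0$, we have $\Sigma^k-\Sigma^{k+1}=D^k_j-D^k_{j-1}$ on the $j$th $k$-block, and $\Sigma^N=\Id$ on $[0,2^N)$. The matrix $D^k_j$, and the values of $\Sigma^k$ and $\Sigma^{k+1}$ on the $j$th $k$-block, involve $\Psi$ only on $[(j-6)h,(j-2)h]$. On that block,
\begin{equation}\label{e:small}
\max\left\{|D^k_j|,\,|\Sigma^k-\Id|,\,|\Sigma^{k+1}-\Id|\right\}\leq\frac{\osc(\Psi;[(j-6)h,(j-2)h])}{h}\leq\frac{2^{-k/2}}{10}.
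\end{equation}

\emph{Step 2: a contraction between consecutive levels.} For a compactly supported $g$ that is constant on $k$-blocks, set $p_0:=0$ and, for $j\geq1$,
\[p_j:=D^k_j(g_{j+1}-g_j),\qquad q_j:=\left(\tfrac12\Id+D^k_j\right)p_j+\left(\tfrac12\Id-D^k_{j-1}\right)p_{j-1},\qquad(\mathcal{A}_kg)_j:=(\Sigma^k_j)^{-1}q_j.\]
Summation by parts gives
\[\sum_jg_j^T(D^k_j-D^k_{j-1})g_j=-\sum_j(g_j+g_{j+1})\cdot p_j,\qquad2\sum_jg_j\cdot q_j=\sum_j(g_j+g_{j+1})\cdot p_j-2\sum_j|p_j|^2.\]
Expanding $\|g+\mathcal{A}_kg\|_k^2$, we deduce that
\[\|g\|_{k+1}^2-\|g+\mathcal{A}_kg\|_k^2=h\left(2\sum_j|p_j|^2-\sum_jq_j^T(\Sigma^k_j)^{-1}q_j\right).\]
By \eqref{e:small}, the last sum is at most $\frac{10}9(\frac65)^2\sum_j|p_j|^2=\frac85\sum_j|p_j|^2$. Hence
\begin{equation}\label{e:loss}
0\leq\|g\|_{k+1}^2-\|g+\mathcal{A}_kg\|_k^2\leq2h\sum_j|p_j|^2.
\end{equation}
If $\TV$ denotes total variation on $[0,\infty)$, then \eqref{e:small} also gives
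\begin{equation}\label{e:l1}
\sum_j|(\mathcal{A}_kg)_j|\leq2\sum_j|p_j|\leq\tfrac15\,2^{-k/2}\TV(g).
\end{equation}

\emph{Step 3: descending through the levels.} Let $E_k$ denote averaging over $k$-blocks. Given $f\in\mathcal{H}$, put $g^N:=E_Nf$ and, for $k=N-1,\dots,0$,
\[\tilde g^k:=g^{k+1}+(\Sigma^{k+1})^{-1/2}(E_kf-E_{k+1}f),\qquad g^k:=\tilde g^k+\mathcal{A}_k\tilde g^k.\]
These functions are compactly supported and linear in $f$. On each $(k+1)$-block, $g^{k+1}$ and $\Sigma^{k+1}$ are constant, while $E_kf-E_{k+1}f$ has mean zero. Thus $\|\tilde g^k\|_{k+1}^2=\|g^{k+1}\|_{k+1}^2+\|E_kf-E_{k+1}f\|^2$. Let $p^k_j$ be the vectors $p_j$ formed from $\tilde g^k$. Since $\|g^N\|_N=\|E_Nf\|$, summing \eqref{e:loss} over $k$ yields
\begin{equation}\label{e:total}
0\leq\|f\|^2-\|g^0\|_0^2\leq2\sum_{k<N}2^k\sum_j|p^k_j|^2.
\end{equation}

We claim that $g^k_j$ is determined by $\Psi$ up to time $(j-2)h$. This is clear for $k=N$. For $k<N$, the vector $g^k_j$ is computed from $D^k_{j-1}$, $D^k_j$, $\Sigma^k_j$, and the values of $g^{k+1}$ and $\Sigma^{k+1}$ on $(k+1)$-blocks of index at most $\lceil(j+1)/2\rceil\leq j/2+1$. By induction, these last values are determined by time $(j/2-1)2h=(j-2)h$. This proves the claim.

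\emph{Step 4: indicator functions.} Let $f$ be as in (iii). We show that
\begin{equation}\label{e:g0}
\TV(g^0)\leq C,\qquad\|g^0-f\|\leq C,\qquad\|f\|^2-\|g^0\|_0^2\leq C.
\end{equation}
Put $z_k:=2^{-k/2}\osc(\Psi;[t-2^{k+3},t])$, so that $\sum_kz_k^2\leq8S_1(t)^2\leq1$. Set
\[r^k:=g^k-E_kf,\qquad\varphi^k:=E_kf+\left((\Sigma^{k+1})^{-1/2}-\Id\right)(E_kf-E_{k+1}f).\]
Then $r^N=0$, $\tilde g^k=\varphi^k+r^{k+1}$, and
\begin{equation}\label{e:rec}
r^k=r^{k+1}+\mathcal{A}_kr^{k+1}+e^k,\qquad\text{where }e^k:=\varphi^k-E_kf+\mathcal{A}_k\varphi^k.
\end{equation}
Suppose $t$ lies in the $j_0$th $k$-block. The function $E_kf-E_{k+1}f$ vanishes outside the $(k+1)$-block containing $t$. Hence $|\varphi^k|\leq2$, and $\varphi^k_{j+1}=\varphi^k_j$ unless $j_0-2\leq j\leq j_0+1$. For these four values of $j$, the interval in \eqref{e:small} lies in $[t-8h,t]$. It follows that
\begin{equation}\label{e:ek}
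|e^k(s)|\leq Cz_k2^{-k/2}\one_{\{|s-t|\leq3h\}},\qquad 2^{k/2}\sum_j|p^k_j|\leq Cz_k+\TV(r^{k+1}).
\end{equation}
As $e^k$ is constant on $k$-blocks, \eqref{e:l1}, \eqref{e:rec} and \eqref{e:ek} give
\[\TV(r^k)\leq(1+2^{-k/2})\TV(r^{k+1})+C2^{-k/2}.\]
Therefore $\TV(r^k)\leq C2^{-k/2}$. This proves the first bound in \eqref{e:g0} and, by \eqref{e:total} and \eqref{e:ek}, the third. For the second, write $g^0-f=r^0=\sum_k\mathcal{A}_kr^{k+1}+\sum_ke^k$. By \eqref{e:l1}, $\|\mathcal{A}_kr^{k+1}\|\leq\TV(r^{k+1})$, which is summable in $k$. By \eqref{e:ek},
\[\Big\|\sum_ke^k\Big\|^2\leq C\sum_{k,k'}z_kz_{k'}2^{-|k-k'|/2}\leq C\sum_kz_k^2\leq C.\]

\emph{Step 5: from level zero to $\langle M\rangle$.} Return to a general $f\in\mathcal{H}$. Write $g:=g^0$, $\Sigma:=\Sigma^0$ and $\Phi:=\Psi-\Psi^0$, with subscripts again denoting time. Then $d\langle M\rangle=\Sigma\,ds+d\Phi$, and $|\Phi_s|\leq\osc(\Psi;[s-4,s])\leq1/10$. Define $G=G^f$ by the linear differential equation
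\[(\Id-\Phi_s)G'_s=\Sigma_s(g_s-G_s),\qquad G_0=0.\]
Property (i) follows from Step 3. Since $|(\Id-\Phi)^{-1}\Sigma-\Id|\leq1/2$, we have
\begin{equation}\label{e:track}
|G_s-g_s|\leq\sum_{i=0}^{\lfloor s\rfloor}|g_i-g_{i-}|e^{-(s-i)/2},
\end{equation}
where $g_{0-}:=0$. In particular $G$ decays exponentially. Now
\[d\left(G^T(\Id-\Phi)G\right)=2G^T\Sigma(g-G)\,ds-G^Td\Phi\,G,\]
and the left-hand side integrates to zero over $[0,\infty)$. Hence
\[Q(G)=\int_0^\infty\left(G^T\Sigma G+2G^T\Sigma(g-G)\right)ds=\|g\|_0^2-\|g-G\|_0^2.\]
With \eqref{e:total}, this proves (ii). For $f$ as in (iii), \eqref{e:g0} and \eqref{e:track} show that
\[\sum_{j\geq1}\sup_{s\in[j-1,j)}\left(|G_s-g_s|^2+|g_s-f_s|^2\right)\leq C.\]
Since $\tr\langle M\rangle$ increases by at most $2d$ on a unit interval, this bounds $Q(G-f)$ as well as $\|g-G\|_0^2$. The last part of \eqref{e:g0} now gives (iii).
\end{proof}

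\begin{propn}\label{p:bounded}
Suppose that, almost surely, $S_1(t)\leq1/20$ for all $t$. On an extension of the probability space, there is a standard Brownian motion $B$, independent of $\mathcal{F}_0$, such that
\[\PP\left(\sup_{t\leq n}|M_t-B_t|>x\right)\leq Cne^{-cx^2},\qquad\forall n\in[1,2^N],\ x\geq0,\]
where $c$ and $C$ depend only on $d$.
\end{propn}
\begin{proof}
By Lemma \ref{l:key}(ii), there is a random non-negative symmetric operator $R$ on $\mathcal{H}$ with $(f,Rf)=\|f\|^2-Q(G^f)$. Let $\zeta$ be a standard Gaussian vector in $\mathcal{H}$, independent of $\mathcal{F}_\infty$, and define the random linear functional
\[W(f):=\int_0^\infty G^f\cdot dM+(R^{1/2}f,\zeta).\]
Integrating out $\zeta$ gives
\[\EE\left(e^{iW(f)}\mid\mathcal{F}_0\right)=e^{-\|f\|^2/2}\,\EE\left(\exp\left(i\int_0^\infty G^f\cdot dM+\tfrac12Q(G^f)\right)\,\Big|\,\mathcal{F}_0\right)=e^{-\|f\|^2/2},\]
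because the exponential is the terminal value of a bounded local martingale started at one. So the relations $v\cdot B_t=W(v\one_{[0,t)})$, $v\in\R^d$, define a standard Gaussian random walk $(B_t)_{t=0}^{2^N}$ that is independent of $\mathcal{F}_0$. Extend it to a Brownian motion using independent randomness. For $f=v\one_{[0,t)}$ with $|v|=1$, and $\lambda\in\R$,
\[\EE e^{\lambda v\cdot(B_t-M_t)}=\EE\exp\left(\lambda\int_0^\infty(G^f-f)\cdot dM+\tfrac12\lambda^2(f,Rf)\right)\leq e^{C\lambda^2/2}.\]
Here we used the bound $(f,Rf)\leq C-Q(G^f-f)$ of Lemma \ref{l:key}(iii) and the exponential supermartingale. Thus $|M_t-B_t|$ has uniformly Gaussian tails at integer times. So do the oscillations of $M$ and $B$ on unit intervals, where their quadratic variations are bounded. A union bound finishes the proof.
\end{proof}

To remove the boundedness assumption, we introduce the stopping times
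\[\sigma_i:=\inf\left\{t\geq0:S_{2^i}(t)\geq1/20\right\},\qquad i\geq0.\]
Each $S_m$ is continuous and adapted, with $S_m(0)=0$ and $S_{2m}\leq S_m$. In particular, $\sigma_i$ is non-decreasing in $i$.

\begin{lemma}\label{l:stop}
Under \eqref{e:H}, we have $\PP(\sigma_i\leq n)\leq n^Ce^{-c2^i}$ for all $n\geq2$ and $i\geq0$, where $c$ and $C$ depend only on $K$.
\end{lemma}
\begin{proof}
Let $m:=2^i$. If $t=m\lceil s/m\rceil$, then $S_m(s)^2\leq2S_m(t)^2$. It is therefore enough to bound $\PP(S_m(t)\geq1/40)$ for a fixed $t\leq(n+1)m$. Let
\[O_0:=\osc(\Psi;[t-m,t]),\qquad O_k:=\osc(\Psi;[t-2^km,t-2^{k-1}m]),\quad k\geq1.\]
Then $O_k=0$ for $k>C\log n$. As $\osc(\Psi;[t-2^km,t])\leq O_0+\dots+O_k$, Young's convolution inequality gives $S_m(t)^2\leq Cm^{-2}\sum_k2^{-k}O_k^2$.

Put $\xi_k:=O_k^2/(2^km+O_k)$. By \eqref{e:H}, conditionally on the past at the start of the $k$th interval, $\xi_k$ exceeds $u$ with probability at most $Ke^{-u/K}$. So the conditional mean of $e^{\xi_k/(2K)}$ is at most $1+K$. The intervals do not overlap, and successive conditioning gives
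\[\PP\left(\sum_k\xi_k>\delta m\right)\leq n^Ce^{-\delta m/(2K)}.\]
If $\sum_k\xi_k\leq\delta m$ with $\delta<1/2$, then $O_k\leq2^km$ for every $k$, and so $2^{-k}O_k^2\leq2m\xi_k$. Thus $S_m(t)^2\leq C\delta$, and it remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mart}]
It suffices to find, for each $N$, a coupling for which the estimate holds when $n\leq2^N$, with $C$ independent of $N$. Indeed, these couplings have fixed marginals, so are tight, and the events in question are open.

Replace $\sigma_i$ by $\sigma_i\wedge2^N$ and set $\sigma_{-1}:=0$. Adjoin an independent Brownian motion $\beta$ to the filtration, and let
\[M^i_t:=M_{t\wedge\sigma_i}+\beta_t-\beta_{t\wedge\sigma_i}.\]
Then $M^{-1}=\beta$ and $\langle M^i\rangle_t-t\Id=\Psi_{t\wedge\sigma_i}$. For $i\geq0$, the martingale
\[2^{-i/2}\left(M^i_{\sigma_{i-1}+2^it}-M^i_{\sigma_{i-1}}\right),\qquad t\geq0,\]
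satisfies the hypothesis of Proposition \ref{p:bounded}, since its square function at $t$ is at most $S_{2^i}((\sigma_{i-1}+2^it)\wedge\sigma_i)$. The resulting Brownian motion is independent of $\mathcal{F}_{\sigma_{i-1}}$. Undoing the scaling and attaching this Brownian motion to $(M_t)_{t\leq\sigma_{i-1}}$ therefore produces a process with the law of $M^{i-1}$. We have thus coupled the laws of $M^{i-1}$ and $M^i$ so that, for $2\leq n\leq2^N$, the uniform distance $d_i(n)$ between the paths on $[0,n]$ satisfies
\begin{equation}\label{e:two}
\PP(d_i(n)>x)\leq Cne^{-cx^2/2^i},\qquad\PP(d_i(n)>0)\leq\PP(\sigma_{i-1}<n)\leq n^Ce^{-c2^i}.
\end{equation}
Glue these couplings into a single Markov chain of paths, starting from a Brownian motion $B$. By the Borel--Cantelli lemma, the paths are eventually identical on $[0,2^N]$. Their limit has the law of $M$ there, since $\PP(\sigma_i<2^N)\to0$.

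Given $n$ and $u$, put $L:=\log n+u$, and let $i_0$ be the least integer with $2^{i_0}\geq C_1L$. If $C_1$ and $C_2$ are large, then by \eqref{e:two}, with probability at least $1-e^{-u}$,
\[d_i(n)=0\ \text{ for }i>i_0,\qquad d_i(n)\leq C_2\left(2^iL(1+i_0-i)\right)^{1/2}\ \text{ for }0\leq i\leq i_0.\]
On this event, $\sum_id_i(n)\leq C(2^{i_0}L)^{1/2}\leq CL$, as required.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:tau}}\label{s:main}

To apply Theorem \ref{t:mart}, we pass to harmonic coordinates, as in \cite{KigH}, but cell by cell. Let $H:l\,\SG(l)\to\R^d$ be the continuous function that equals the identity on $\Lambda_l$ and is harmonic inside each cell. By the maximum principle, $H$ maps each cell into its convex hull. So $H$ takes values in $l\Delta$, and $|H(z)-z|\leq1$. In these coordinates, the diffusion solves the Skorokhod problem exactly.

\begin{lemma}\label{l:sk}
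There is a continuous martingale additive functional $M$ of $Z$ such that $H(Z)=\Gamma(H(Z_0)+M)$, for every starting point.
\end{lemma}
\begin{proof}
Let $\mathcal{E}$ be the Dirichlet form of $Z$. As $H$ is harmonic in each cell, there is a $c_l>0$ such that, for every $f$ in the domain of $\mathcal{E}$,
\[\mathcal{E}(H,f)=c_l\mathcal{D}(H,f)=-c_l\sum_{y\in\Lambda_l}\deg(y)b(y)f(y).\]
Fukushima's decomposition \cite[Theorems 5.2.2 and 5.4.2]{FOT} therefore reads
\begin{equation}\label{e:fuk}
H(Z_t)=H(Z_0)+M_t+\sum_{y\in\Lambda_l}b(y)L^y_t,
\end{equation}
where $L^y$ is a positive multiple of the local time of $Z$ at $y$. There is no exceptional set, because points have positive capacity. The process $L^y$ is continuous and increases only when $H(Z)=Z=y$. By Lemma \ref{l:step}, $b(y)$ lies in the inward normal cone at $y$, and the claim follows.
\end{proof}

\begin{propn}\label{p:H}
The martingale $M$ of Lemma \ref{l:sk} satisfies \eqref{e:H}, with $K$ depending only on $d$.
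\end{propn}
\begin{proof}
By the Markov property, we may take $s=0$ and an arbitrary starting point. For $y\in\Lambda_l$, let $U_y$ be the union of the cells containing $y$, with the points of $\Lambda_l\setminus\{y\}$ removed. These sets cover the state space. Let $\theta_y$ be the exit time from $U_y$. From $z\in U_y$ we have $T_0\leq\theta_y\leq T_1$, and so $\EE_z\theta_y\leq C$. Before $\theta_y$, the only local time in \eqref{e:fuk} that can increase is $L^y$, and $(H(Z)-y)\,dL^y=0$. It\^o's formula thus gives
\begin{equation}\label{e:ito}
\EE_z\langle M\rangle_{\theta_y}=\EE_z\left((Z_{\theta_y}-y)^{\otimes2}\right)-(H(z)-y)^{\otimes2},\qquad\forall z\in U_y.
\end{equation}
Consequently, the positive continuous additive functional $A_t:=t+\tr\langle M\rangle_t$ satisfies $\sup_{z\in U_y}\EE_zA_{\theta_y}\leq C$. By Khas'minskii's lemma, $\EE_zA_{\theta_y}^j\leq j!\,C^j$ for all $j$. Setting $T_{-1}:=0$ and $\alpha_i:=A_{T_i}-A_{T_{i-1}}$, we obtain
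\begin{equation}\label{e:exp}
\osc(\Psi;[T_{i-1},T_i])\leq\alpha_i,\qquad\EE\left(e^{c\alpha_i}\mid\mathcal{F}_{T_{i-1}}\right)\leq2,\qquad\forall i\geq0.
\end{equation}
Next, \eqref{e:ito} with $z=y$ and Lemma \ref{l:step} give $\EE_y\Psi_{T_1}=a(y)-d^{-1}\Id=\kappa(b(y))$. Hence
\[\Xi_i:=\Psi_{T_i}-\kappa(Y_i),\qquad i\geq0,\]
is a martingale, and $|\Xi_i-\Xi_{i-1}|\leq\alpha_i+C$.

Fix $r\geq1$ and $x\geq0$, and let $k:=\lceil C_0(r+x)\rceil$. The variable $\eta_1$ has mean $1/d$ and, by \eqref{e:exp}, a bounded second moment, so $\EE e^{-\eta_1}\leq e^{-c}$. For a large enough $C_0\geq1$, we therefore have $\PP(T_k\leq r)\leq e^{r-ck}\leq e^{-x}$. On the event $\{T_k>r\}$,
\[\osc(\Psi;[0,r])\leq2\max_{i\leq k}|\Xi_i-\Xi_0|+C\sup_{t\leq T_k}|M_t|+2\max_{i\leq k}\alpha_i,\]
where we bounded $|Y_i-Y_0|$ using Lemma \ref{l:sk} and \eqref{e:osc}. It remains to show that each of the three terms exceeds $x/3$ with probability at most $Ce^{-cx^2/k}$; note that $x\leq k$. For the first term, this is Bernstein's inequality for martingales, applied to each entry of $\Xi$. For the second, \eqref{e:exp} gives $\PP(A_{T_k}>Ck)\leq e^{-k}$, and on the complementary event we use the exponential inequality for continuous martingales. For the third, we may assume $x^2\geq k$, and then the probability is at most $Cke^{-cx}\leq Cx^2e^{-cx}\leq Ce^{-cx/2}$.
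\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Couple $M$ with a Brownian motion $B$ as in Theorem \ref{t:mart}, sample $Z$ from its conditional law given $M$, and set $Z^\Delta:=\Gamma(Z_0+B)$. By Lemma \ref{l:sk} and \eqref{e:lip},
\[lD_l(T)=\sup_{t\leq l^2T}|Z_t-Z^\Delta_t|\leq C+C\sup_{t\leq l^2T}|M_t-B_t|.\]
The result follows on taking $n=l^2T$.
\end{proof}

The lower bound uses the method of long runs, which goes back to B\'artfai \cite{Bar} and Erd\H{o}s and R\'enyi \cite{ER}. We first need to know that quick crossings of a cell are not too unlikely.

\begin{lemma}\label{l:quick}
For every $\varepsilon>0$, we have $\liminf_{l\to\infty}\PP(\eta_1\leq\varepsilon)\geq d\varepsilon/(1+d\varepsilon)$.
\end{lemma}
\begin{proof}
For fixed $s>0$, the total variation distance between the law of $X^l_s$ and $\mu^l$ tends to zero, uniformly in the starting point. Indeed, this distance is non-increasing in time and $\tau^l\to0$. So by Theorem \ref{t:chk} its upper limit is at most $\sup|p^\Delta_t-1|$ for every $t$, and this tends to zero as $t\to\infty$.

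Let $\phi(x):=\EE_x\sigma$ and $\phi^*:=\sup\phi$, which is bounded by \eqref{e:sigma}. Since $\phi(x)\leq s+\EE_x\phi(X^l_s)$ for arbitrarily small $s$, we get $\phi^*\leq\int\phi\,d\mu^l+o(1)$. Hence $\EE_0(\phi^*-\phi(X^l_s))=o(1)$ for each $s>0$. By the Markov property,
\[\phi(0)\geq\EE_0\left((s+\phi(X^l_s))\one_{\{\sigma>s\}}\right)\geq(s+\phi^*)\PP_0(\sigma>s)-o(1).\]
Now use $\phi^*\geq\phi(0)=1/(2d)$ and take $s=\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Let $\varepsilon\in(0,1/d)$ be a constant to be chosen, and take $l$ so large that $\PP(\eta_1\leq\varepsilon)\geq\varepsilon/2$. Set
\[\lambda:=\log\frac{2d(d+1)}{\varepsilon},\qquad k:=\left\lfloor\min\left\{\frac{\log(l^2T)}{2\lambda},\frac{l}{d+1}\right\}\right\rfloor,\qquad n:=e^{2\lambda k}\leq l^2T.\]
As $l\to\infty$, we have $k\to\infty$ uniformly in $T\geq1$.

Every $y\in\Lambda_l$ has a coordinate $y_i\geq k$, so from $y$ the walk can make $k$ consecutive steps $w_j-w_i$, for a fixed $j\neq i$. The probability that it does so, with each step taking time at most $\varepsilon$, is at least $e^{-\lambda k}$. Such a run therefore occurs among the first $\lfloor n\rfloor$ steps, except with probability at most $\exp(-e^{-\lambda k}\lfloor n/k\rfloor)=o(1)$. Also $\PP(T_{\lfloor n\rfloor}>n)=o(1)$ by Chebyshev's inequality, as $\EE\eta_1\leq1/2$. So, with probability $1-o(1)$, there are times $s<t\leq n$ with $t-s\leq\varepsilon k$ and $|Z_t-Z_s|=k$.

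On the other hand, apply \eqref{e:osc} on the intervals $[j\varepsilon k,(j+2)\varepsilon k]$. For large $l$, the probability that $|Z^\Delta_t-Z^\Delta_s|\geq k/2$ for some $s<t\leq n$ with $t-s\leq\varepsilon k$ is at most $Cne^{-c_1k/\varepsilon}$, where $c_1$ depends only on $d$. Choose $\varepsilon$ so that $c_1/\varepsilon>3\lambda$; this probability is then $o(1)$. Both estimates concern only the marginal laws. Hence, under any coupling, $lD_l(T)\geq k/4$ with probability $1-o(1)$.
\end{proof}

We end the section with the asymptotics of $\tau^l$, which follow from the classical variational principles for resistance.

\begin{proof}[Proof of Theorem \ref{t:tau}]
Let $R_l$ be the effective resistance between $0$ and $lv_1$ in $\Lambda_l$, with unit resistors. Then $\rho_l=(d+1)R_l/2$ \cite[proof of Lemma 3.4]{CHK}, so $\tau^l=l^2/((d+1)R_lN_l)$. It suffices to show that $R_l=\frac{2\sqrt3}{\pi}\log l+O(1)$ if $d=2$, and that $R_l\to2/(d\gamma_d)$ if $d\geq3$.

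Let $d=2$, and let $r(z)$ be the distance from $z$ to $\{0,lv_1\}$. Suppose a function $F$ on $l\Delta$ satisfies $|\nabla^jF|\leq Cr^{-j}$ for $j=1,2$, and put $\mathcal{I}(F):=\int_{\{r\geq1\}}|\nabla F|^2dz$. The sum of the squared increments of $F$ over the edges of $\Lambda_l$ in $\{r\geq2\}$ is $\sqrt3\,\mathcal{I}(F)+O(1)$. Indeed, there are three edge directions and area $\sqrt3/2$ per vertex, and the errors are $O(r^{-3})$ per interior vertex and $O(r^{-2})$ per boundary vertex. The dual edges, which join centres of adjacent triangles, have length $1/\sqrt3$. The corresponding sum over them is therefore $\mathcal{I}(F)/\sqrt3+O(1)$.

First take $F(z):=\log|z|-\log|z-lv_1|$, for which $\mathcal{I}(F)=\frac{2\pi}3\log l+O(1)$, and give it the values $-\log l$ and $\log l$ at $0$ and $lv_1$. Dirichlet's principle yields
\[R_l\geq\frac{(2\log l)^2}{\sqrt3\,\mathcal{I}(F)+O(1)}=\frac{2\sqrt3}{\pi}\log l-O(1).\]
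Next fix a smooth function $\chi$ on $\Delta\setminus\{0,v_1\}$ that equals $0$ on the side $[0,v_1]$, equals $1$ on the other two sides, and near each of $0$ and $v_1$ equals $3/\pi$ times the angle from $[0,v_1]$. For $F:=\chi(\cdot/l)$ we have $\mathcal{I}(F)=\frac6\pi\log l+O(1)$. Assign to each triangular face of $\Lambda_l$ the value of $F$ at its centre. Assign $0$ to the exterior along $[0,lv_1]$, and $1$ to the exterior along the other sides. The differences of these values across edges form a unit flow from $0$ to $lv_1$, with energy $\mathcal{I}(F)/\sqrt3+O(1)$. Thomson's principle gives the matching upper bound.

Now let $d\geq3$. The apex of $\Lambda_\infty$ has degree $d$, so its resistance to infinity is $R_\infty:=1/(d\gamma_d)$. Shorting all vertices of $\Lambda_l$ at distance at least $l/4$ from $\{0,lv_1\}$ shows that $\liminf R_l\geq2R_\infty$. For the converse, let $g$ be the Green function of $\Lambda_\infty$ with pole at $0$. Thus $\mathcal{D}(g,f)=f(0)$ for finitely supported $f$, and $\mathcal{D}(g,g)=R_\infty$. Let $\chi$ be an $(8/l)$-Lipschitz function with values in $[0,1]$, equal to $1$ for $|z|\leq l/8$ and to $0$ for $|z|\geq l/4$. If $f$ is a function on $\Lambda_l$ with zero sum, then
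\[f(0)=\mathcal{D}(g,\chi f)=\sum_e\nabla_eg\left(\bar\chi_e\nabla_ef+\bar f_e\nabla_e\chi\right),\]
where $\nabla_e$ and a bar denote the difference and the average over the ends of an edge $e$. The energy of $g$ on the edges with $\nabla_e\chi\neq0$ tends to zero. By the Cauchy--Schwarz inequality and \eqref{e:pi},
\[|f(0)|\leq R_\infty^{1/2}\mathcal{D}_0^{1/2}+o(1)\mathcal{D}(f,f)^{1/2},\]
where $\mathcal{D}_0$ is the energy of $f$ within distance $l/3$ of $0$. The same bound holds at $lv_1$, with a disjoint set of edges. Hence $|f(0)-f(lv_1)|^2\leq(2R_\infty+o(1))\mathcal{D}(f,f)$ uniformly in $f$. That is, $R_l\leq2R_\infty+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{t:llt}}\label{s:llt}

Write $q_t:=p^l_{\tau^lt}$, $p_t:=p^\Delta_t$ and $e_t:=q_t-p_t$, and let $\|e_t\|_\infty$ be the supremum of $|e_t|$ over $\SG(l)^2$. Throughout this section $t$ ranges over an arbitrary compact subinterval of $(0,\infty)$, on which constants may depend. Let $\mu$ be normalised Lebesgue measure on $\Delta$. Since $\mu^l$ gives equal mass to the cells, comparison with a Riemann sum shows that
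\begin{equation}\label{e:riem}
\left|\int F\,d\mu^l-\int F\,d\mu\right|\leq Cl^{-1}\mathrm{Lip}(F).
\end{equation}
We first obtain an error $O(l^{-1})$ when $q_t$ is tested against $p_t$, and then remove the test function by the semigroup property. The first step needs some regularity near the edges of $\Delta$. Let $\delta(x)$ be the distance from $x$ to $\bigcup_{i\neq j}F_i\cap F_j$.

\begin{lemma}\label{l:reg}
There is an $\alpha\in(0,1)$ such that, for $y\in\Delta$ and $j=0,1,2$, the function $u:=\partial_t^jp_t(\cdot,y)$ satisfies $w_i\cdot\nabla u=0$ on $F_i$, and
\[\|u\|_{C^{1,\alpha}(\Delta)}\leq C,\qquad|\nabla^2u|\leq C\delta^{\alpha-1},\qquad|\nabla^3u|\leq C\delta^{\alpha-2}.\]
\end{lemma}
\begin{proof}
We use the following known estimate; see \cite[Theorem 4.1]{BDS} and also \cite{EL}. For a convex polyhedral cone $\mathcal{K}$, there are $C,\alpha>0$ such that every bounded harmonic function $U$ on $\mathcal{K}\cap B(0,1)$ with Neumann conditions on $\partial\mathcal{K}$ satisfies
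\[|U(z)-U(0)-\xi\cdot z|\leq C\|U\|_\infty|z|^{1+\alpha}\]
for some $\xi$ in the largest linear subspace $\mathcal{K}_0$ contained in $\mathcal{K}$. This gives local $C^{1,\alpha}$ bounds up to the boundary, possibly with a smaller $\alpha$, by induction on the number of faces. Indeed, near a point at distance $r$ from $\mathcal{K}_0$, subtract the affine approximation at the nearest point of $\mathcal{K}_0$. This preserves the Neumann condition and leaves a function of size $O(r^{1+\alpha})$, to which the induction hypothesis applies at scale $r$.

Let $\phi$ be a normalised Neumann eigenfunction of $-\frac12\tr\nabla^2$ on $\Delta$ with eigenvalue $\lambda$, so that $\|\phi\|_\infty\leq C(1+\lambda)^{d/4}$. Applying the above to the harmonic function $U(x,s):=\phi(x)e^{\sqrt{2\lambda}s}$ on $\Delta\times\R$ bounds its $C^{1,\alpha}$ norm on $\Delta\times[-1,1]$ by $Ce^{C\sqrt\lambda}$. The ball of radius $c\delta(x)$ about $(x,0)$ meets at most one face, across which $U$ extends harmonically by reflection. Interior estimates for $\nabla U-\nabla U(x,0)$ then give $|\nabla^k\phi(x)|\leq Ce^{C\sqrt\lambda}\delta(x)^{1+\alpha-k}$ for $k=2,3$. By Weyl's law, these bounds can be summed in the eigenfunction expansion of $\partial_t^jp_t$.
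\end{proof}

\begin{propn}\label{p:weak}
For all $x,y\in\SG(l)$,
\[\left|\int q_t(x,z)p_t(z,y)\,\mu^l(dz)-p_{2t}(x,y)\right|\leq\frac Cl.\]
\end{propn}
\begin{proof}
Put $\vartheta:=1/(dl^2)$. We first show that, for $z\in\Lambda_l$ and integers $k\geq0$ with $k\vartheta\leq t+1$,
\begin{equation}\label{e:walk}
\left|\EE_zp_t(Y_k/l,y)-p_{t+k\vartheta}(z/l,y)\right|\leq C/l.
\end{equation}
Let $u_n(z):=p_{t+(k-n)\vartheta}(z/l,y)$ and $\varrho(z):=1+\min_{i\neq j}(z_i+z_j)$, so that $\varrho(z)\asymp1+l\delta(z/l)$. We claim that
\begin{equation}\label{e:onestep}
\left|\EE_zu_{n+1}(Y_1)-u_n(z)\right|\leq Cl^{-1-\alpha}\left(\varrho(z)^{\alpha-2}+\varrho(z)^{\alpha-1}\one_{\{z\in\partial(l\Delta)\}}\right).
\end{equation}
To see this, expand $u_{n+1}$ about $z$ using Lemma \ref{l:reg}. The first-order term $b(z)\cdot\nabla u_{n+1}(z)$ vanishes by Lemma \ref{l:step} and the Neumann condition. If $\varrho(z)$ is below a suitable constant, the $C^{1,\alpha}$ bound gives a remainder $O(l^{-1-\alpha})$. Otherwise $\delta(\cdot/l)\asymp\varrho(z)/l$ along the edges at $z$, and the remainder is $O(l^{-2}(\varrho(z)/l)^{\alpha-1})$. Since $|u_{n+1}-u_n|\leq Cl^{-2}$, this proves \eqref{e:onestep} unless $z$ is an interior vertex with $\varrho(z)$ large. In that case $a(z)=d^{-1}\Id$. By the heat equation, the second-order term cancels $u_{n+1}(z)-u_n(z)$ up to $O(l^{-4})$, and the third-order remainder is $O(l^{-3}(\varrho(z)/l)^{\alpha-2})$.

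By \eqref{e:gauss}, for $1\leq n\leq k$, one coordinate of $Y_n$ takes a given value with probability at most $Cn^{-1/2}$, and two coordinates take given values with probability at most $Cn^{-1}$. Split according to whether $\varrho(Y_n)\leq\sqrt n$. The mean of the bracket in \eqref{e:onestep}, evaluated at $Y_n$, is then at most
\[Cn^{-1}\sum_{1\leq r\leq\sqrt n}r^{\alpha-1}+Cn^{\alpha/2-1}\leq Cn^{\alpha/2-1}.\]
Summing over $n<k\leq Cl^2$ proves \eqref{e:walk}.

Now start $Z$ from $lx$, and let $\nu$ be the number of $i\geq1$ with $T_i\leq l^2t$. Then $|Z_{l^2t}-Y_\nu|\leq1$ and $|Y_0-lx|\leq1$, and $\nu$ is independent of $Y$ given $Y_0$. The bound $\EE_z\theta_y\leq C$ from the proof of Proposition \ref{p:H} gives $\EE(T_{\nu+1}-l^2t)\leq C$. Wald's two identities then give $\EE\nu\leq Cl^2$ and $\EE((T_{\nu+1}-T_0-(\nu+1)/d)^2)\leq Cl^2$. Hence $\EE|\nu\vartheta-t|\leq C/l$, and in particular $\PP(\nu\vartheta>t+1)\leq C/l$. The result follows from \eqref{e:walk} by conditioning on $(Y_0,\nu)$, since $p$ is bounded and Lipschitz in space and time on the relevant range.
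\end{proof}

\begin{proof}[Proof of Theorem \ref{t:llt}]
We begin with a crude polynomial rate. By \cite[Theorem 4.2]{CHK}, there is a $\gamma\in(0,1]$ such that $|q_t(x,y)-q_t(x,z)|\leq C\max\{|y-z|,l^{-1}\}^\gamma$ for large $l$. Let $r:=l^{-1/(2d+2)}$ and $\chi(z):=(1-|z-y|/r)_+$. By Theorem \ref{t:main}(a) and \eqref{e:riem},
\[\int e_t(x,z)\chi(z)\,\mu^l(dz)=\EE_x\chi(X^l_{\tau^lt})-\EE_x\chi(X^\Delta_t)+O\left(\frac1{rl}\right)=O\left(\frac{\log l}{rl}\right),\]
while $\int\chi\,d\mu^l\geq cr^d$. Hence $\|e_t\|_\infty\leq Cr^\gamma+Cl^{-1/2}\log l\leq Cl^{-\beta}$, for some $\beta>0$ that does not depend on the time interval.

Next expand $\int e_t(x,z)e_t(z,y)\,\mu^l(dz)$ into four terms. The term with two factors $q_t$ is $q_{2t}(x,y)$. Each of the other three integrals is $p_{2t}(x,y)+O(l^{-1})$, by Proposition \ref{p:weak} and symmetry for the mixed terms, and by \eqref{e:riem} for the last. Therefore
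\[\|e_{2t}\|_\infty\leq\|e_t\|_\infty^2+C/l.\]
Choose $j$ with $2^j\beta\geq1$. Iterating $j$ times, starting from the interval $2^{-j}I$, gives the upper bound.

For the lower bound, fix $t\in I$ and consider the seminorm given by
\[[F]^2:=\frac1{N_l}\sum_j\mathrm{Var}_{\mu^l}(F\circ\psi_j)\leq\sup_{\SG(l)}|F|^2.\]
The covariance matrix of $\mu^l$ converges to that of $\mu$, which is positive definite. As $p_t(\cdot,0)$ is $C^1$ and non-constant, we get $[p_t(\cdot,0)]\geq c/l$ for large $l$. On the other hand, Theorem \ref{t:chk} provides a $t_1$ with $\sup|q_{t_1}-1|\leq1/2$ for large $l$. So the spectral gap of $\mathcal{E}^l$ is at least $c/\tau^l$. For $F:=q_t(\cdot,0)$, the spectral theorem gives $\mathcal{E}^l(F,F)\leq q_t(0,0)/(\tau^lt)\leq C/\tau^l$. Thus, by \eqref{e:ss},
\[[F]^2\leq\frac{C\tau^l}{N_l}\sum_j\mathcal{E}^l(F\circ\psi_j,F\circ\psi_j)=\frac{2C(\tau^l)^2}{l^2}\,\mathcal{E}^l(F,F)\leq\frac{C\tau^l}{l^2}=o(l^{-2}).\]
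It follows that $\|e_t\|_\infty\geq[e_t(\cdot,0)]\geq c/l$ for large $l$.
\end{proof}

\section{Other examples}\label{s:other}

Theorem \ref{t:mart} does not involve the gaskets, and it assumes neither stationarity nor a Markov property. As an illustration, we extend the multidimensional approximation of \cite{Zai}, in the case of bounded summands, from independent sums to martingales.

\begin{cor}
Let $(\mathcal{S}_k)_{k\geq0}$ be an $\R^d$-valued martingale with $\mathcal{S}_0=0$, whose increments are bounded by $K$ and have conditional covariance $\Id$. Then $\mathcal{S}$ can be coupled with a standard Brownian motion $B$ so that, with $C=C(d,K)$,
\[\PP\left(\max_{k\leq n}|\mathcal{S}_k-B_k|>C(\log n+u)\right)\leq e^{-u},\qquad\forall n\geq2,\ u\geq0.\]
\end{cor}
\begin{proof}
Take an auxiliary Brownian motion with filtration $(\mathcal{F}_t)$, and use its $k$th unit increment to sample $\mathcal{S}_k$ from its conditional law given $\mathcal{S}_0,\dots,\mathcal{S}_{k-1}$. Then $M_t:=\EE(\mathcal{S}_k\mid\mathcal{F}_t)$, $t\leq k$, defines a continuous martingale with $M_k=\mathcal{S}_k$. For every stopping time $\theta$ with values in $[k-1,k]$, we have $\EE(\tr\langle M\rangle_k-\tr\langle M\rangle_\theta\mid\mathcal{F}_\theta)\leq K^2$. By the energy inequality, the $j$th conditional moment of this increment is at most $j!\,K^{2j}$. So the oscillations of $\Psi$ on unit intervals have uniformly bounded conditional exponential moments. Moreover, $(\Psi_k)_{k\geq0}$ is a martingale, by the assumption on the covariances. Condition \eqref{e:H} now follows from Bernstein's inequality as in the proof of Proposition \ref{p:H}, and Theorem \ref{t:mart} applies.
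\end{proof}

\end{document}
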